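# An infinite family of universal cluster resonances for bosonic atoms at a narrow Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-, four- and five-body recombination resonances of cesium have been interpreted as the beginning of an infinite family of universal clusters tied to an Efimov trimer. We prove that such a family exists in the zero-range two-channel model of a narrow Feshbach resonance. For every $N$, the scattering length $a_{N,-}$ at which $N$ bosons begin to bind is a universal multiple of the trimer value. For every even $N\ge4$, and for all but finitely many odd $N$, a normalizable $N$-body state crosses the free-atom threshold there while all smaller systems are unbound. The positions obey $a_{N+1,-}/a_{N,-}=1-2/N+o(1/N)$.

## 1. Introduction

Feshbach resonances make it possible to follow the bound states of a few atoms as the scattering length $a$ is varied. Three identical bosons then display Efimov's series of trimers [1]. At negative $a$ each trimer meets the threshold of free atoms, and the crossing is seen as a peak in the recombination loss [2].

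Calculations attach tetramers [3, 4] and larger clusters [5, 6] to these trimers. Let $a_{N,-}$ be the scattering length at which the $N$-body ground state reaches threshold. Zenesini *et al* [7] observed the five-body resonance at $a_{5,-}=0.64(2)\,a_{4,-}$ and took it as evidence for an infinite universal family. This interpretation makes two assertions about arbitrarily large $N$. The ratios $a_{N,-}/a_{3,-}$ should be independent of short-range details, and new clusters should keep appearing at thresholds of their own.

Numerical work treats finitely many $N$, and the larger clusters can be sensitive to the three-body regulator [8]; see [9] for a recent study. Zwerger [10] obtained an infinite sequence by finite-size scaling near a zero of $a$, outside the zero-range regime. For pair potentials, Gridnev [11] proved that a cluster at threshold is normalizable if no subsystem is bound and no pair is resonant. The ordering of the thresholds is a hypothesis of that theorem.

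At a narrow Feshbach resonance the question can be posed without a three-body regulator. A two-body length $R^*$ fixes the whole Efimov spectrum [12, 13], and the lowest trimer appears at $a_{3,-}\approx-10.9R^*$ [14]. Pricoupenko [15] argued that the $N$-boson spectrum stays bounded below at zero range. The closest work to ours is that of Wang, Preis and Son [16]. In the mean-field approximation they found energies proportional to $N^3$ and $|a_{N,-}|\propto N^{-2}$. They inferred that every $N\ge3$ binds at $1/a=0$, and left the four-body problem open. A leading-order law cannot separate neighboring thresholds, whose relative distance is only of order $1/N$.

Here we prove both assertions for the narrow resonance. All threshold ratios are universal, and every even $N\ge4$ and every sufficiently large odd $N$ has its own threshold. We also derive the law of [16] from the quantum Hamiltonian and determine the spacing of consecutive resonances. By a resonance we mean a threshold crossing. The decay into deep molecules, which sets the height of a loss peak, is not part of the model.

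## 2. Theoretical approach

We set $\hbar=m=1$ and $\int_p=\int d^3p/(2\pi)^3$. Bosonic fields $\psi$ and $\phi$ describe atoms and closed-channel molecules. The sum of a one-particle operator $A$ over the atoms or the molecules is written $[A]_{\rm a}$ or $[A]_{\rm m}$. Let $T_{\rm a}=[p^2/2]_{\rm a}$, $T_{\rm m}=[p^2/4]_{\rm m}$ and $M=[1]_{\rm m}$. The two-channel Hamiltonian [15, 16] is

$$
H^\varepsilon=T_{\rm a}+T_{\rm m}+\Big(\nu+\frac{\Sigma}{R^*}\Big)M-\sqrt{\frac{2\pi}{R^*}}\iint\chi_\varepsilon(r)\big[\psi^\dagger(y+\tfrac r2)\psi^\dagger(y-\tfrac r2)\phi(y)+{\rm h.c.}\big]\,dy\,dr. \tag{1}
$$

Here $\chi_\varepsilon(r)=\varepsilon^{-3}\chi(r/\varepsilon)$, where $\chi\ge0$ is bounded, radial, supported in the unit ball and has integral one. The shift $\Sigma=4\pi\int_k\hat\chi_\varepsilon(k)^2/k^2$ makes $a=-1/(\nu R^*)$ for every range $\varepsilon$. As $\varepsilon\to0$ the two-body amplitude becomes $-(1/a+ik+R^*k^2)^{-1}$. We take $\nu\ge0$ and, unless stated otherwise, $R^*=1$.

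The atom number $N$, with each molecule counted twice, is conserved. Let $H^\varepsilon_N$ be the corresponding block, $h_N^\varepsilon$ the same operator with the center of mass removed, and $E_N^\varepsilon(\nu)$ the bottom of their spectra. The threshold is

$$
\nu_N^\varepsilon=\min\{\nu\ge0:\ H_N^\varepsilon(\nu)\ge0\}.
$$

Adding a slow, distant atom shows that $E^\varepsilon_{N+1}\le E_N^\varepsilon\le0$, so the thresholds do not decrease with $N$. Symbols without $\varepsilon$ refer to zero range, and $a_{N,-}=-R^*/\nu_N$. The letters $c,C$ denote positive constants.

Appendices A and B establish the following properties.

**(a)** As $\varepsilon\to0$, $H_N^\varepsilon$ and $h_N^\varepsilon$ converge in the norm-resolvent sense to operators $H_N$ and $h_N$ that do not depend on $\chi$. Moreover $\nu_N^\varepsilon\to\nu_N$, and $\nu_3>\nu_2=0$.

**(b)** At every range, including zero,

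$$
H_N^\varepsilon\ge\big[\nu-(N-2)^2/R^{*2}\big]M. \tag{2}
$$

**(c)** The spectrum of $h_N$ below $\min_{0<k<N}(E_k+E_{N-k})$ is discrete. If $E_N$ lies there, we call the cluster *bound*.

**(d)** If $\nu_N>\nu_{N-1}$, then $h_N(\nu_N)$ has a normalizable zero-energy state, and for $\nu<\nu_N$

$$
c_N(\nu_N-\nu)\le-E_N(\nu)\le\tfrac N2(\nu_N-\nu),\qquad c_N>0. \tag{3}
$$

**(e)** If $E_N$ is an eigenvalue of $h_N$, it has a nonnegative eigenvector whose component without molecules is nonzero. If $N\ge2$ and $\nu>\nu_N$, zero is not an eigenvalue.

The main new tool is an inequality between different particle numbers. Let $w(x)=\pi^{-3/4}e^{-x^2/2}$, and let $\Omega_n$ be the normalized internal part of the $n$-atom state $w^{\otimes n}$. Define $z_n(t)=\langle\Omega_n,e^{-th_n}\Omega_n\rangle$. We claim that

$$
z_{i+j}(t)^2\le z_{2i}(t)\,z_{2j}(t)\qquad(i,j\ge1). \tag{4}
$$

The proof represents these amplitudes as moments of one real random variable. The idea is related to stochastic representations in quantum optics [19] and to the replica description of directed polymers [20].

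Introduce the filter $\zeta(p)=K^2/(p^2+K^2)$, the field $\tilde\psi=\zeta\psi$, and

$$
W=\int\phi^\dagger(x)\,\tilde\psi(x)^2\,dx.
$$

Appendix A shows that $H_N$ is also the limit, as $K\to\infty$, of $H'=H_0-\sqrt{2\pi}(W+W^\dagger)$. Here $H_0=T_{\rm a}+T_{\rm m}+\nu'M$ with a suitable $\nu'$. We restrict all vectors to finitely many values of $N$, so that $W$ is bounded.

Let $\mathcal C$ be the closed convex cone generated by the vectors

$$
|u,v\rangle=\exp[\psi^\dagger(u)+\phi^\dagger(v)]|0\rangle,\qquad u,v\in L^2,\quad u\text{ real},\quad v\ge0.
$$

For $t\ge0$,

$$
e^{-tH_0}|u,v\rangle=|e^{t\Delta/2}u,\,e^{-t\nu'}e^{t\Delta/4}v\rangle,\qquad e^{tW}|u,v\rangle=|u,\,v+t(\zeta u)^2\rangle.
$$

The operator $\zeta v\zeta$ is nonnegative and Hilbert–Schmidt. In terms of its eigenvalues $\lambda_l\ge0$ and real eigenfunctions $u_l$,

$$
e^{tW^\dagger}|u,v\rangle=e^{t\sum_l\lambda_l\psi^\dagger(u_l)^2}|u,v\rangle=\lim_{d\to\infty}\mathbb E\,\Big|u+\sum_{l\le d}\sqrt{2t\lambda_l}\,\xi_lu_l,\ v\Big\rangle,
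$$

where the $\xi_l$ are independent standard Gaussian variables. All three maps preserve $\mathcal C$. By the Trotter formula, so does $e^{-tH'}$.

Since $\langle0|\psi(w)^n|u,v\rangle=\langle w,u\rangle^n$, the matrix with entries $\langle0|\psi(w)^{i+j}|\Psi\rangle$ is positive semidefinite for every $\Psi\in\mathcal C$. Take $\Psi=e^{-tH'}|w,0\rangle$ and let $K\to\infty$. The entry with $i+j=n$ becomes

$$
\langle w^{\otimes n},e^{-tH_n}w^{\otimes n}\rangle=(1+t/2)^{-3/2}z_n(t).
$$

The center-of-mass factor is the same for all $n\ge1$, which proves (4).

## 3. Resonance positions

The large clusters involve the classical functional of [16],

$$
\mathcal E_\sigma(u,v)=\tfrac12\|\nabla u\|^2+\tfrac14\|\nabla v\|^2+\sigma\|v\|^2-\sqrt{8\pi}\,{\rm Re}\int\bar v u^2 .
$$

Let $e(\sigma)$ be its infimum under $\|u\|^2+2\|v\|^2\le1$, and let $\sigma_*$ be the smallest $\sigma$ with $e(\sigma)=0$. The Gagliardo–Nirenberg inequality gives $\mathcal E_0\ge-C\|u\|^2\|v\|^4$, so $\sigma_*<\infty$. Dilating a positive pair $(u,v)$ to a large size gives $\sigma_*>0$.

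**Theorem.**

*(i) For every $N\ge3$, the ratio $a_{N,-}/a_{3,-}$ has a zero-range limit independent of $\chi$ and $R^*$, and $R^*/(N-2)^2\le|a_{N,-}|\le|a_{3,-}|<\infty$.*

*(ii) For every even $N\ge4$ and every sufficiently large odd $N$,*

$$
|a_{N,-}|<|a_{N-1,-}|.
$$

*At each such threshold there is a normalizable zero-energy state, from which a bound cluster emerges according to (3). These clusters are also bound at $1/a=0$, and the even ones are bound for all $a<a_{N,-}$.*

*(iii) As $N\to\infty$,*

$$
a_{N,-}=-\frac{R^*}{\sigma_*N^2}\,[1+o(1)],\qquad\frac{a_{N+1,-}}{a_{N,-}}=1-\frac2N+o\Big(\frac1N\Big). \tag{5}
$$

Part (i) follows from (a) and (b).

For part (ii), call $N$ *separated* if $\nu_N>\nu_{N-1}$. By (a), $N=3$ is separated. Let $N\ge3$ be separated, set $\nu=\nu_N$, and put $s=1$ for odd $N$ and $s=2$ for even $N$. By (d) and (e), the zero-energy state has a nonzero overlap with $\Omega_N$, so $z_N(t)\ge c$ for all $t$. The operator $h_{N-s}$ is nonnegative and has no zero mode, so $z_{N-s}(t)\to0$ as $t\to\infty$. Both $N\pm s$ are even, and (4) gives

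$$
z_{N+s}(t)\ge z_N(t)^2/z_{N-s}(t)\to\infty .
$$

Thus $h_{N+s}(\nu_N)$ has negative spectrum, which means $\nu_{N+s}>\nu_N$.

For odd $N$ this says that $N+1$ is separated. For even $N$ it says that $N+1$ or $N+2$ is separated, and the first alternative implies the second. Starting from the trimer, we conclude that every even $N\ge4$ is separated. Properties (c) and (d) then give the threshold state and the emerging cluster.

The same inequality follows the even clusters away from threshold. Let $N\ge4$ be even. By (4), $\log z_k$ is convex along even $k$, and at odd $k$ it is at most the mean of its neighbors. Since $z_2\le1$, we have $z_k\le z_N^{(k-2)/(N-2)}$ for $2\le k\le N$. We deduce

$$
E_k\ge\frac{k-2}{N-2}\,E_N\qquad(2\le k\le N,\ N\text{ even}). \tag{6}
$$

Indeed, if $E_k$ is an eigenvalue, then $z_k\ge ce^{-tE_k}$ by (e), while $z_N\le e^{-tE_N}$. Otherwise (c) gives $E_k\ge\min_j(E_j+E_{k-j})$, and (6) follows by induction from $E_1=E_2=0$. Every breakup threshold is therefore at least $\frac{N-3}{N-2}E_N$, and the cluster is bound whenever $E_N<0$.

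For large $N$ of either parity we need two further estimates. Appendix C proves, for $\sigma\ge0$,

$$
N^{-3}E_N(\sigma N^2)\to e(\sigma),\qquad N^{-2}\nu_N\to\sigma_*. \tag{7}
$$

Appendix D proves that, for large $N$, the spacings $\Delta_N=\nu_{N+1}-\nu_N\ge0$ satisfy

$$
\Delta_N\ge(1-C/N)\,\Delta_{N-1}-C, \tag{8}
$$

with $C$ independent of $N$.

A standard Tauberian argument combines them. Fix a small $\eta>0$. Iterating (8) gives $\Delta_j\ge(1-C\eta)\Delta_N-C\eta N$ for $N\le j\le(1+\eta)N$. By (7), the average of these $\Delta_j$ is $\sigma_*(2+\eta)N+o(N)$. Letting $N\to\infty$ and then $\eta\to0$ yields $\limsup\Delta_N/N\le2\sigma_*$.

Likewise $\Delta_N\ge(1-2C\eta)\Delta_j-C\eta N$ for $(1-\eta)N\le j\le N$, where the average is $\sigma_*(2-\eta)N+o(N)$. Hence

$$
\nu_{N+1}-\nu_N=2\sigma_*N+o(N). \tag{9}
$$

Every large $N$ is thus separated, and (7) and (9) give (5). The binding of large odd clusters at $1/a=0$ is shown at the end of Appendix D. This completes the proof.

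The numerical minimization in [16], converted with their effective range $r_0=-2R^*$, gives $\sigma_*\approx0.048$. The first law in (5) then reads $a_{N,-}\approx-21R^*/N^2$. No step of the proof uses this value.

## 4. Conclusion

At a narrow Feshbach resonance, the lowest Efimov trimer is followed by an infinite family of distinct cluster resonances whose positions depend on $R^*$ alone. The family contains the tetramer, every larger even cluster and all sufficiently large odd clusters. In particular, $a_{5,-}/a_{4,-}$ is a universal number in this model, and

$$
|a_{6,-}|<|a_{5,-}|\le|a_{4,-}|<|a_{3,-}|.
$$

We have not proved strict separation for a finite set of odd $N$, which includes $N=5$. The theorem also does not cover the broad resonance used in [7], where the ratios need not be the same. Finally, the zero-range limit is taken before $N\to\infty$, whereas background interactions eventually matter in a real gas. For the narrow cesium resonance near 19.85 G, this crossover is estimated at $N\sim20$ [16].

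## Appendix A. Construction of the zero-range limit

Schrader [17] removed the cutoff in the related Galilean Lee model. Our description of the domain is in the spirit of [18]. Constants in Appendices A and B may depend on $N$, but not on small $\varepsilon$.

Write $p,q=P/2\pm k$, $\omega_p=(p^2+1)/2$ and $\kappa_P^2=1+P^2/4$, so that $\omega_p+\omega_q=k^2+\kappa_P^2$. We treat two vertices together: $\Lambda(p,q)=\hat\chi_\varepsilon(k)$, and $\Lambda(p,q)=\zeta(p)\zeta(q)$ with $K=1/\varepsilon$. In both cases $\Sigma=4\pi\int_k\Lambda(k,-k)^2/k^2$, and

$$
|\Lambda|\le1,\qquad|1-\Lambda|\le C\min\{1,\varepsilon^2(\omega_p+\omega_q)\}.
$$

Put $F=\Lambda/(\omega_p+\omega_q)$ and

$$
G=\sqrt{2\pi}\int_{p,q}F\,\psi_p^\dagger\psi_q^\dagger\phi_{p+q},\qquad J_p=[\psi_p,G]=\sqrt{8\pi}\int_qF\,\psi_q^\dagger\phi_{p+q}.
$$

An operator of the form $G$ has norm at most $CN^{3/2}\sup_P\|F\|_{L^2(dk)}$, with an absolute constant $C$. A subscript $0$ will denote $\Lambda=1$. Since $|F-F_0|\le C\varepsilon^{1/4}(\omega_p+\omega_q)^{-7/8}$, we have $\|G-G_0\|\to0$.

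Expanding the square and normal ordering gives

$$
H^\varepsilon+\frac N2=\int_p\omega_p(\psi_p-J_p)^\dagger(\psi_p-J_p)+[D]_{\rm m}-X, \tag{A.1}
$$

where

$$
D(P)=\kappa_P^2+\nu+\Sigma-4\pi\int_k\frac{\Lambda^2}{k^2+\kappa_P^2},\qquad X=8\pi\int_{p,q,q'}\omega_pF(p,q)F(p,q')\,\phi^\dagger_{p+q}\psi^\dagger_{q'}\psi_q\phi_{p+q'}.
$$

With $\Lambda(k,-k)$ in the integral, $D$ differs from $D_0=\kappa_P^2+\kappa_P+\nu$ by at most

$$
C\kappa_P^2\int_k\min(1,\varepsilon^2k^2)\,k^{-4}\le C\varepsilon\kappa_P^2 .
$$

For the second vertex, $\Lambda^2$ is even in $P$ and its second $P$-derivatives are bounded by $C\varepsilon^2\zeta(p)^2$. Its dependence on $P$ therefore adds at most $C\varepsilon P^2$.

The term $X$ is an atom–molecule pair operator. At total pair momentum $Q$ it connects molecular momenta $P,P'$ with $p=P+P'-Q$. The kernels of $X$ and $\varepsilon^{-1/4}(X-X_0)$ are bounded by $C\omega_p^{-7/8}$. After multiplication by $(\kappa_P\kappa_{P'})^{-7/8}$, their squared Hilbert–Schmidt norms are at most $C\|\omega^{-7/4}\|_1\|\kappa^{-7/4}\|_2^2<\infty$, uniformly in $Q$. Hence

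$$
\pm X\le C[\kappa^{7/4}]_{\rm m},\qquad\pm(X-X_0)\le C\varepsilon^{1/4}[\kappa^2]_{\rm m}.
$$

Both $J_p$ and $\phi_P$ commute with $G$, so $(\psi_p-J_p)e^G=e^G\psi_p$. The expectation of $H^\varepsilon+N/2+\lambda$ in $e^G\Phi$ is thus

$$
\int_p\omega_p\|e^G\psi_p\Phi\|^2+\int_PD(P)\|e^G\phi_P\Phi\|^2-\langle e^G\Phi,Xe^G\Phi\rangle+\lambda\|e^G\Phi\|^2. \tag{A.2}
$$

For large $\lambda$, these forms are uniformly equivalent to the squared Sobolev norm $\|\Phi\|_{H^1}^2$. By the estimates above, the associated maps $Q_\varepsilon:H^1\to H^{-1}$ converge in norm.

For $\varepsilon>0$, the operators $e^{\pm G}$ preserve $H^1$, because $|k|F\in L^2(dk)$ uniformly in $P$. The resolvent is therefore $e^GQ_\varepsilon^{-1}e^{G^\dagger}$, and it converges in norm. The limit is the resolvent of the closed form given by (A.2) at $\varepsilon=0$, on the dense domain $e^{G_0}H^1$. This defines $H_N$. For the first vertex, the semigroup factorizes into a fixed center-of-mass part and $e^{-th_N^\varepsilon}$, so $h_N^\varepsilon$ converges as well.

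We next prove (e). The coupling in (1) has a nonpositive kernel. The semigroup and its limit therefore preserve positivity, and a ground state can be chosen nonnegative. Suppose that a vector in the limiting form domain has components $\Psi_{j-1}=0$ and $\Psi_j\ne0$, where the index counts molecules. Then (A.2) requires $\int_p\omega_p\|J_p\Psi_j\|^2<\infty$. This is impossible, since the contraction diverges while the exchange term is finite. Thus every nonzero vector in the form domain has $\Psi_0\ne0$.

If $\nu>\nu_N$, then $h_N\ge(\nu-\nu_N)M$, so a zero mode would contain no molecules. Its energy would be purely kinetic and hence positive, a contradiction.

For (b), we restore $R^*$ and let $Y_K(x)=e^{-K|x|}/|x|$. Completing a square gives, for operator fields $A$ and $L$,

$$
\frac12\int(\nabla A^\dagger\nabla A+K^2A^\dagger A)-\sqrt{\frac{2\pi}{R^*}}\int(A^\dagger L+L^\dagger A)\ge-\frac1{R^*}\iint Y_K(x-x')L^\dagger(x)L(x'). \tag{A.3}
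$$

Take $L(x)=\int\chi_\varepsilon(r)B^\dagger(x-r)\phi(x-r/2)\,dr$, where $B=\beta(p)\psi$ with $\beta$ real and radial. Normal order the double integral and apply the Cauchy–Schwarz inequality to its exchange part. The double integral is then at most

$$
\Big[4\pi\int_k\frac{\hat\chi_\varepsilon(k)^2\beta(q)^2}{p^2+K^2}\Big]_{\rm m}+\sum_j\int\tilde Y_K(x-y_j)B^\dagger(x)B(x)\,dx. \tag{A.4}
$$

Here $y_j$ are the molecular positions, and $\tilde Y_K(x)=\iint\chi_\varepsilon(r)\chi_\varepsilon(r')Y_K(x+r/2-r')\,dr\,dr'$.

For $\beta=1$, the expression in brackets equals $\int(\chi_\varepsilon*\chi_\varepsilon)(r)Y_K(r)\cos(P\cdot r/2)\,dr\le\Sigma$. Newton's theorem gives $\tilde Y_0(x)\le1/|x|$. With $K=0$ and $A=B=\psi$ we obtain

$$
H^\varepsilon\ge T_{\rm m}+\nu M-\frac1{R^*}\sum_{i,j}|x_i-y_j|^{-1},
$$

where $x_i$ are the atomic positions. Each molecule sees at most $N-2$ atoms. Sharing its kinetic energy equally among them, the hydrogen bound $p^2/4-Z/|x|\ge-Z^2$ gives (2).

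## Appendix B. Analysis of a cluster near threshold

Label the atoms. A state is then a permutation-symmetric family of functions, one for each choice of disjoint molecular pairs. Each function lives on the subspace of $\mathbb R^{3N}$ where the paired coordinates coincide, and the kinetic energy there is $-\Delta/2$. Let $\varrho^2=1+\sum_i|x_i-\bar x|^2$, with $\bar x$ the center of mass.

The coupling has norm $O(\varepsilon^{-3/2})$ and links points at distance at most $\varepsilon$. Its double commutator with a function $f$ multiplies its kernel by $[f(x)-f(x')]^2$, which supplies a factor $\varepsilon^2$. For bounded real $f$ with $|\nabla f|\le C\varrho^{-s}$, we therefore have, uniformly in $\varepsilon$,

$$
\big|\langle f\Psi,h^\varepsilon_Nf\Psi\rangle-{\rm Re}\langle f^2\Psi,h_N^\varepsilon\Psi\rangle\big|\le C\langle\Psi,\varrho^{-2s}\Psi\rangle. \tag{B.1}
$$

Take the usual cluster partition of unity [21], $f_0^2+\sum_Sf_S^2=1$, with gradients $O(1/\varrho)$. The function $f_0$ has bounded support. Each $f_S$ is supported where the atoms in a nonempty proper subset $S$ are far from the others, and it is symmetric within both groups. No molecule joins the two groups there. Using (2) on the support of $f_0$, we find

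$$
h_N^\varepsilon\ge\min_k(E^\varepsilon_k+E^\varepsilon_{N-k})-C\varrho^{-2},\qquad h_N^\varepsilon\ge(\nu-\nu^\varepsilon_{N-1})M-C\varrho^{-2}. \tag{B.2}
$$

The operator $\varrho^{-1/2}(h_N^\varepsilon+\lambda)^{-1}$ is compact, and so is its norm limit. Weyl's theorem gives (c), both at finite and at zero range.

Now let $N\ge3$ and $\nu^\varepsilon_{N-1}<\nu<\nu_N^\varepsilon$, and put $\delta=\nu-\nu_{N-1}^\varepsilon$. There is a normalized ground state $\Psi$ with energy $E<0$. Apply (B.1) and the second bound in (B.2) with $f=\min(\varrho,\ell)^{1/2}$, and let $\ell\to\infty$. This gives $\delta\langle\varrho M\rangle\le C\langle\varrho^{-1}\rangle$.

The component without molecules is determined by those with one molecule:

$$
\Psi_0=\sqrt{4\pi}\sum_{i<j}(k^2+Q^2/2-E)^{-1}\hat\chi_\varepsilon(k)\Psi_{ij}(Q).
$$

In each term, $k$ is the relative momentum of the pair and $Q$ is conjugate to the remaining internal coordinates $z\in\mathbb R^{3N-6}$. We have $\int_k(k^2+Q^2/2)^{-2}=C/|Q|$. Kato's inequality, in the two forms $|Q|^{-1}\le C|z|$ and $|z|^{-1}\le C|Q|$, now gives

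$$
\|\Psi_0\|^2\le C\langle\varrho M\rangle,\qquad\langle\Psi_0,\varrho^{-1}\Psi_0\rangle\le C\langle M\rangle.
$$

All other components have $M\ge1$. Combining the three estimates yields

$$
c\delta\le\langle\varrho^{-1}\rangle\le C\langle M\rangle. \tag{B.3}
$$

Use $\Psi$ as a trial state at $\nu'<\nu$ and let $\nu\uparrow\nu_N^\varepsilon$. Then

$$
E_N^\varepsilon(\nu')\le-c\,(\nu_N^\varepsilon-\nu^\varepsilon_{N-1})(\nu_N^\varepsilon-\nu'). \tag{B.4}
$$

Convergence of the energies implies $\liminf\nu_N^\varepsilon\ge\nu_N$. Assume inductively that $\nu^\varepsilon_{N-1}\to\nu_{N-1}$, starting from $\nu_2^\varepsilon=0$, which follows from (2). If a subsequence of $\nu_N^\varepsilon$ had a limit above $\nu_N$, then (B.4) would give $E_N(\nu_N)<0$. Hence $\nu_N^\varepsilon\to\nu_N$. Equation (B.4) and $M\le N/2$ also give (3).

If $\nu_N>\nu_{N-1}$, choose ground states as above with $\varepsilon\to0$ and $\nu\to\nu_N$. Their energies tend to zero. They satisfy $\Psi=(E+\lambda)(h_N^\varepsilon+\lambda)^{-1}\Psi$, so a weak limit is a zero mode of $h_N(\nu_N)$. By compactness, $\varrho^{-1/2}\Psi$ converges strongly along the same subsequence. The limit is nonzero by (B.3), which proves (d).

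It remains to check $\nu_3>0$, which is the classical three-body instability [22]. Take a one-molecule amplitude $\xi(P)$ and minimize over the three-atom component. As $\varepsilon\to0$ the energy form becomes

$$
\int_P\Big(\tfrac34P^2+\tfrac{\sqrt3}2|P|+\nu\Big)\xi(P)^2-8\pi\int_{P,P'}\frac{\xi(P)\xi(P')}{P^2+P'^2+P\cdot P'}.
$$

Let $\xi=|P|^{-2}$ on $e^{-\ell}<|P|<1$ and $\xi=0$ elsewhere. Since $\int_0^\infty\frac{dx}x\ln\frac{1+x+x^2}{1-x+x^2}=\pi^2/3$, the value at $\nu=0$ is

$$
\Big(\frac{\sqrt3}2-\frac{2\pi}3\Big)\frac{\ell}{2\pi^2}+O(1).
$$

This is negative for large $\ell$, and it remains negative for small $\nu>0$.

## Appendix C. Derivation of the large-$N$ threshold

From now on we rescale lengths so that $R^*=N$. Energies are thereby divided by $N^2$, and the detuning is $\sigma=\nu/N^2$. Constants no longer depend on $N$.

### C.1. Upper bound

We use a squeezed trial state, as for the dilute Bose gas [23]. Let $u,v$ be real, smooth and compactly supported, with $\|u\|^2+2\|v\|^2<1$. Put the molecules in the coherent state $\sqrt Nv$. Put the atoms in the pure Gaussian state with mean $\sqrt Nu$ and connected pair amplitude

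$$
\alpha(y+\tfrac r2,y-\tfrac r2)=\sqrt{8\pi}\,v(y)s(r),\qquad\hat s(k)=\hat\chi_\varepsilon(k)/(k^2+1).
$$

Its connected density matrix satisfies $\gamma(1+\gamma)=\alpha^2$. The extra kinetic energy is therefore at most $\frac12\|\nabla_r\alpha\|^2+\frac18\|\nabla_y\alpha\|^2$. Adding the coupling to $\alpha$ and the shift $\Sigma\|v\|^2$ gives at most

$$
4\pi\|v\|^2\int_k\frac{\hat\chi_\varepsilon(k)^2}{k^2(k^2+1)^2}+\tfrac18\|\nabla v\|^2\le C.
$$

For small $\varepsilon$, the total energy is thus at most $N\mathcal E_\sigma(u,v)+C$.

By Wick's theorem, the atom number $n$ has mean $N(\|u\|^2+2\|v\|^2)+O(1)$, variance $O(N)$ and sixth moment $O(N^6)$, uniformly in $\varepsilon$. The probability of $n>N$ tends to zero. These sectors have energy at least $-n^3/N^2$ by (2), so they contribute at least $-o(N)$ by the Cauchy–Schwarz inequality. The other sectors have energy at least $E_N^\varepsilon$. Therefore $\limsup E_N/N\le e(\sigma)$.

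### C.2. Removal of high momenta

Apply (A.3) and (A.4) with $A=(1-\zeta)\psi$ and $B=(1+\zeta)\psi$. By symmetry, $A^\dagger B^\dagger$ in the coupling equals $\psi^\dagger\psi^\dagger-\tilde\psi^\dagger\tilde\psi^\dagger$. The kinetic energy used is $T_{\rm a}-T_K$, where $T_K=[\zeta p^2/2]_{\rm a}$.

Since $(1+\zeta)^2\le1+3\zeta$, the bracket in (A.4) is at most $\Sigma+3K/2$. Hardy's inequality gives $\tilde Y_K\le4p^2/K$, and $\int B^\dagger B\le4N$. With $\delta=64/K<1$, we obtain $H^\varepsilon_N\ge H^K-o(1)$ as $\varepsilon\to0$ at fixed $N$, where

$$
H^K=T_K+(1-\delta)T_{\rm m}+\Big(\sigma-\frac{3K}{2N}\Big)M-\sqrt{\frac{2\pi}N}(W+W^\dagger). \tag{C.1}
$$

The remaining coupling converges in norm because $\zeta(p)\zeta(q)\le\zeta(k)\in L^2$.

Apply (A.3) again, now with the kernel $Y_0$, $A=\tilde\psi/\sqrt2$ and $L=\sqrt2\,\tilde\psi^\dagger\phi$. The contraction involves $4\pi\int_p\zeta^2/p^2=K/2$. With $U=\sum_j[\zeta|x-y_j|^{-1}\zeta]_{\rm a}$, we find

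$$
H^K\ge\tfrac12T_K+\Big(\sigma-\frac{5K}{2N}\Big)M-\frac2NU\ge\Big(\sigma-\frac{5K}{2N}-\frac{4M}N\Big)M. \tag{C.2}
$$

The last step applies the hydrogen bound to each atom, with $Z=2M/N$.

### C.3. Classical limit

We use localization and coherent states, which are standard tools for mean-field limits (see also [24]). In (C.1), drop the term $3KM/2N=O(1)$. Lower $T_{\rm m}$ to $[\zeta'p^2/4]_{\rm m}$, where $\zeta'$ is the filter with parameter $K'$. The resulting operator has the classical energy

$$
\tilde{\mathcal E}=\tfrac12\langle u,\zeta p^2u\rangle+\tfrac{1-\delta}4\langle v,\zeta'p^2v\rangle+\sigma\|v\|^2-\sqrt{8\pi}\,{\rm Re}\langle v,(\zeta u)^2\rangle .
$$

Let $\tilde e\le0$ be its infimum under $\mu:=\|u\|^2+2\|v\|^2\le1$.

Since $\zeta^2*\zeta^2$ vanishes at infinity, $\|(1-\zeta')(\zeta u)^2\|\to0$ as $K'\to\infty$, uniformly for $\|u\|\le1$. We may thus replace $v$ by $\zeta'v$ in the cubic term. Comparing with the pair $(\zeta u,\zeta'v)$ and dilating gives

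$$
\liminf_{K'\to\infty}\tilde e\ge(1-\delta)^{-3}e\big((1-\delta)^3\sigma\big). \tag{C.3}
$$

Because $\zeta p^2=K^2(1-\zeta)$, the operator consists of number operators, one-body terms with Yukawa kernels, and a cubic term. The cubic kernel is $f(y-x)f(y-x')$, where $f\in L^1\cap L^2$ is the kernel of $\zeta$.

Divide space into cubes, delete all matrix elements linking different cubes, and average over translations of the grid. Given $\eta>0$, large cubes make the resulting change at most $\eta N$ in norm. This follows by dominated convergence: the one-body kernels are integrable, and the cubic kernel integrated over $y$ is $(f*f)(x-x')\in L^2$. It therefore suffices to consider one cube containing $n\le N$ atoms.

If $n<N^{3/4}$, the quadratic part is nonnegative and the cubic part has norm at most $Cn^{3/2}N^{-1/2}\le CnN^{-1/8}$.

For larger $n$, we use that all kernels are square integrable in the cube. Projecting them onto a fixed finite number $d$ of modes costs at most $\eta n$. The number operators of the other modes have nonnegative coefficients and can be dropped. This leaves $2d$ oscillators with a conserved atom number $n'\le n$.

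Antinormal ordering changes their Hamiltonian only by a constant. The energy is therefore the average of $N\tilde{\mathcal E}-C$ over the Husimi distribution of the amplitudes $\sqrt N(u,v)$. In this distribution $N\mu$ has mean $n'+3d$ and variance at most $2n'+5d$. Scaling the amplitudes shows that

$$
\tilde{\mathcal E}\ge\mu\tilde e-C\mu(\sqrt\mu-1)_+.
$$

The energy is thus at least $n\tilde e-C\sqrt N\ge n(\tilde e-CN^{-1/4})$.

Sum over the cubes, and let $N\to\infty$, $\eta\to0$ and $K'\to\infty$ in this order. The right side of (C.3) then bounds $\liminf N^{-1}\inf{\rm spec}\,H^K$ from below. It tends to $e(\sigma)$ as $K\to\infty$, since $e$ is Lipschitz. This proves the first limit in (7), and also $\liminf\nu_N/N^2\ge\sigma_*$.

### C.4. Absence of binding above $\sigma_*$

An error $o(N)$ does not exclude weak binding, so one more step is needed. Let $\sigma=\sigma_*+\tau$ with $\tau>0$, and put $s=\sigma_*/16$. Choose $K$ such that $H^K(\sigma_*)\ge-\tau sN/2$ for large $N$.

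On states with $M\ge sN$ we then have $H^K(\sigma)\ge\tau M/2$. On states with $M\le2sN$ the same bound follows from (C.2). Join the two regions by a smooth quadratic partition of unity in $M/N$. The coupling has norm $O(N)$ and changes $M$ by one. The localization error therefore has norm $O(1/N)$, and it vanishes on the sector $M=0$.

Hence $H^K(\sigma)\ge(\tau/2-C/N)M\ge0$ for large $N$. This proves the second limit in (7).

## Appendix D. Comparison of neighboring particle numbers

We keep $R^*=N$ in all three sectors $N-1$, $N$ and $N+1$, and take $N$ large. Their thresholds $\sigma_j^\varepsilon$ converge to $\sigma_j=\nu_j/N^2$. Fix $K>64$ and $\sigma_*/2\le\sigma<\sigma_N$.

For small $\varepsilon$, the energy $E=E_N^\varepsilon(\sigma)$ is negative and bounded away from zero. Let $\Psi$ be normalized, with spectral support in $[E,E+\tau]$ for small $\tau$. By (2), $\langle M\rangle\ge|E+\tau|$.

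We first show that some localized atomic mode is macroscopically occupied. Kato's inequality makes $\zeta|x|^{-1}\zeta$ bounded. Since $\langle H^K\rangle\le0$, equation (C.2) gives

$$
\tfrac12\langle T_K\rangle+c_0\langle M\rangle\le\frac2N\langle U\rangle\le C\langle M\rangle,\qquad c_0=\sigma_*/4. \tag{D.1}
$$

Cut $\zeta$ off smoothly and radially at large momentum. By Kato's inequality again, the resulting $\zeta_1$ can be chosen so that

$$
\zeta|x|^{-1}\zeta\le2\zeta_1|x|^{-1}\zeta_1+c_0/4 .
$$

Let $g$ be the normalized function with $\hat g\propto\zeta_1$. Put $b_x=\psi(g(\cdot-x))$ and $n_x=b_x^\dagger b_x$. Then (D.1) implies

$$
\Big\langle\sum_j\int\frac{n_x\,dx}{|x-y_j|}\Big\rangle\ge cN\langle M\rangle.
$$

We have $n_x\le N$ and $\int n_x\,dx\le CN$. Splitting the integral at distances $1/\ell$ and $\ell$ gives

$$
\int\frac{n_x\,dx}{|x-y|}\le CN(\ell^{-1}+\eta\ell^2)+\ell N\int\mathbf 1(n_x>3\eta N)\,dx.
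$$

Fix $\ell$ large and then $\eta$ small. It follows that

$$
\int\langle M\,\mathbf 1(n_x>3\eta N)\rangle\,dx\ge c\langle M\rangle. \tag{D.2}
$$

Since $\int_p\hat g^2/(\zeta p^2)<\infty$, the Cauchy–Schwarz inequality in momentum space gives $\int b_x^{\dagger2}b_x^2\,dx\le CNT_K$. Together with (D.1), this yields

$$
\int\langle\mathbf 1(n_x\ge\eta N/2)\rangle\,dx\le C\langle M\rangle/N. \tag{D.3}
$$

Now we add or remove an atom in such a mode. Let $\theta$ be smooth and nondecreasing, equal to $0$ below $\eta$ and to $1$ above $2\eta$. Let $S_x$ raise the occupation of the mode by one with unit amplitude, and define $O_x^\dagger=S_x\theta(n_x/N)$. Suppressing $x$, decompose

$$
H^\varepsilon=H_\perp+\tfrac12\|\nabla g\|^2n+(b^\dagger L_1+b^{\dagger2}L_2+{\rm h.c.}),
$$

where $H_\perp$, $L_1$ and $L_2$ do not act on this mode. From (1), $\|L_1\|\le C\sqrt N$ and $\|L_2\|\le C$ on the three sectors. These bounds involve only $\|\Delta g\|$, $\|g\|_\infty$ and $\int\chi_\varepsilon=1$, so they are uniform in $\varepsilon$. The divergent shift $\Sigma$ belongs to $H_\perp$, which commutes with $O$.

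For $n\ge\eta N/2$, every other term is a shift in $n$, times a smooth function of $n/N$, times a commuting operator of norm $O(N)$. A commutator with $O$ or $O^\dagger$ takes a finite difference of such functions and gains a factor $1/N$. Thus

$$
|\langle[O,[H^\varepsilon,O^\dagger]]\rangle|\le\frac CN\langle\mathbf 1(n\ge\eta N/2)\rangle .
$$

Use the identity

$$
OHO^\dagger+O^\dagger HO=[O,[H,O^\dagger]]+OO^\dagger H+HO^\dagger O
$$

with $H=H^\varepsilon-E$, and integrate over $x$. The integrals of $OO^\dagger=\theta(n/N)^2$ and $O^\dagger O=\theta((n-1)/N)^2$ have norm at most $C$. By (D.3),

$$
\int\langle O_x(H^\varepsilon-E)O_x^\dagger+O_x^\dagger(H^\varepsilon-E)O_x\rangle\,dx\le\frac C{N^2}\langle M\rangle+C\tau. \tag{D.4}
$$

Put $A_+=\int\langle MO_xO_x^\dagger\rangle\,dx$ and $A_-=\int\langle MO_x^\dagger O_x\rangle\,dx$. By (D.2), $A_+\ge A_-\ge c\langle M\rangle$. Also

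$$
A_+-A_-\le CN^{-2}\int\langle Mn_x\rangle\,dx\le C\langle M\rangle/N,
$$

so that $1-C/N\le A_-/A_+\le1$.

Since $E<0$ and $H_j^\varepsilon\ge(\sigma-\sigma_j^\varepsilon)M$, the left side of (D.4) is at least

$$
(\sigma-\sigma^\varepsilon_{N+1})A_++(\sigma-\sigma^\varepsilon_{N-1})A_-.
$$

Divide by $A_+$, and let $\tau\to0$, $\varepsilon\to0$ and $\sigma\uparrow\sigma_N$ in this order. We obtain

$$
\sigma_{N+1}-\sigma_N\ge(1-C/N)(\sigma_N-\sigma_{N-1})-C/N^2,
$$

which is (8).

Finally, take $\sigma=0$ and $N$ even and large. By (7), $E_N\le-cN$ in the present units. Equation (C.2) then gives (D.1) with another $c_0>0$, so (D.2)–(D.4) still hold. Let $B_\pm$ be defined as $A_\pm$ without the factor $M$. By (D.2) and (D.3), both lie between $c\langle M\rangle/N$ and $C\langle M\rangle/N$. Equation (D.4) implies

$$
(E^\varepsilon_{N+1}-E^\varepsilon_N)B_++(E^\varepsilon_{N-1}-E^\varepsilon_N)B_-\le C\langle M\rangle/N^2+C\tau.
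$$

By (6), $E_{N-1}-E_N\ge|E_N|/(N-2)\ge c$. Letting $\tau\to0$ and then $\varepsilon\to0$ gives $E_{N+1}\le E_N-c$ for large $N$. Equation (6) also shows that no breakup threshold of $N+1$ atoms lies below $E_N$. The odd cluster is therefore bound at $1/a=0$.
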